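\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{corollary*}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\fX}{\mathfrak{X}}
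\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title{\Large\textbf{Deformations of the Fano schemes of a hypersurface}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a hypersurface of degree at least three, with arbitrary singularities, whose Fano scheme $F$ of $k$-planes has the expected dimension $\delta\geqslant2$. We determine exactly when the natural morphism $\eta:\cD_X\to\cD_F$ of local moduli functors is an isomorphism. There are four families of exceptions. For lines on a cubic of dimension at least five, $\eta$ is an isomorphism whenever it is defined, which confirms and extends an expectation of Stark. We also treat complete intersections with $\delta\geqslant4$.
\end{abstract}

\section{Introduction}

Let $X=Z(f)$ be a hypersurface of dimension $d$ and degree $e$ in a complex projective space $\bP=\bP(V)$. For $k\geqslant1$, the Fano scheme $F=F_k(X)$ of $k$-planes on $X$ has expected dimension
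\[
\delta=(k+1)(d+1-k)-\binom{e+k}{k}.
\]
If $\dim F=\delta$, the relative Fano scheme of an infinitesimal deformation of $X$ is a deformation of $F$, and one obtains a morphism
\[
\eta:\cD_X\to\cD_F
\]
of local moduli functors. If $\dim F>\delta$, flatness fails and $\eta$ is not defined.

Stark \cite{Sta} studied $\eta$ for lines on a cubic of dimension $d\geqslant5$ with finitely many singular points. He proved that its differential $d\eta$ is bijective, and that $\eta$ is an isomorphism if $H^0(\Theta_X)=0$. He expected the last hypothesis to be superfluous. We remove it, together with the restrictions on the singularities, the degree and $k$. For a cubic $X$, put
\[
\mu_f:H^0(\Theta_\bP)\otimes V\to H^0(\Theta_\bP(2)),\qquad\theta\otimes v\mapsto(\partial_vf)\,\theta .
\]

\begin{main}\label{A}
Let $X$ be any hypersurface of degree $e\geqslant3$ such that $F=F_k(X)$ has the expected dimension $\delta\geqslant2$. Then $\eta$ is injective. It fails to be an isomorphism precisely in the following cases:
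\begin{enumerate}
\item[(i)] $k=1$ and $X$ is a cubic fourfold;
\item[(ii)] $k=1$, $X$ is a cubic threefold, and $\mu_f$ is not injective;
\item[(iii)] $k=1$ and $X$ is a quintic fourfold with a point of multiplicity at least $4$;
\item[(iv)] $k=2$, $X$ is a cubic fivefold, and $H^0(\Theta_X)\neq0$.
\end{enumerate}
\end{main}

All four cases occur, and only the first occurs for smooth $X$. We prove the theorem for the groupoids of deformations: $\eta$ is always fully faithful, and it is an equivalence outside (i)--(iv). For lines on cubics the result reads as follows.

\begin{corollary*}
Let $X$ be a cubic of dimension $d\geqslant3$, and $k=1$. Then $\eta$ is defined if and only if $X$ is normal and is not a cone over a plane curve. Assume that this is the case.
\begin{enumerate}
\item[(i)] If $d\geqslant5$, then $\eta$ is an isomorphism.
\item[(ii)] If $d=4$, then $\dim\coker d\eta=1$, and $\eta$ identifies $\cD_X$ with the subfunctor of deformations of $F$ to which the Pl\"ucker bundle $\cO_F(1)$ extends.
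\item[(iii)] If $d=3$, then $\dim\coker d\eta=\dim\ker\mu_f$. If moreover $X$ has finitely many singular points, then $\eta$ is an isomorphism if and only if $H^0(\Theta_X)=0$.
\end{enumerate}
\end{corollary*}

The cubics in question are those with canonical singularities \cite[Theorem A]{BSV}. Our method also applies in higher codimension.

\begin{main}\label{B}
Let $X$ be any complete intersection of dimension $d$ and multidegree $(e_1,\dots,e_r)$, $e_i\geqslant2$, such that $F=F_k(X)$ has the expected dimension $\delta\geqslant4$. If $X$ is a quadric or an intersection of two quadrics, assume $d\geqslant2k+4$. Then $\eta$ is an isomorphism, unless $k=1$ and $X$ is a cubic fourfold.
\end{main}

The proofs use an equivariant resolution of the tangent complex of $F$ on the Grassmannian. The cohomology of its terms is arranged in $k+2$ rows, and the bottom row computes the infinitesimal automorphisms and deformations of $X$. A weight estimate shows that the other rows do not interfere, except when $(k,e,d)$ is one of
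\begin{equation}\label{eq:types}
(1,3,4),\quad(1,3,3),\quad(1,5,4),\quad(2,3,5).
\end{equation}
In these four cases we compute the differentials in terms of $f$.

The combination of the Koszul complex with Bott's theorem in this problem goes back to Wehler \cite{Weh} and Borcea \cite{Bor}, and is also the basis of \cite{Sta}. Borcea showed, under numerical hypotheses, that all small deformations of the Fano variety of a general complete intersection come from the complete intersection. For lines on cubics his range is $d\geqslant6$. Proposition~\ref{vanishing} overlaps with his vanishing theorem, and we claim no novelty for the surjectivity of $d\eta$ in his range. The basic estimate (\ref{eq:basic}) is that of Debarre and Manivel \cite[\S3]{DeM}. For lines on smooth cubics of dimension $3$ and $4$ the answer is classical \cite{BeD,Huy,Weh}. What we add is the equivalence of groupoids for arbitrary singularities and automorphisms, and the exact list of exceptions.

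\section{Auxiliary results}

Throughout, $X=Z(f_1,\dots,f_r)\subset\bP=\bP(V)$ and $k$ satisfy the numerical hypotheses of Theorem~\ref{A} or~\ref{B}. We put
\[
n=d+r,\qquad m=k+1,\qquad c=n-k,\qquad e=\max e_i .
\]
The hypotheses imply $d\geqslant2k+1$, see (\ref{eq:phi1}); so $d\geqslant3$ and $c\geqslant3$.

\subsection{The Borel--Bott--Weil theorem}

Let $\bG$ be the Grassmannian of $m$-dimensional subspaces of $V$, with tautological subbundle $\cS$ and quotient bundle $\cQ$, of ranks $m$ and $c$. Bott's theorem \cite{Bot} computes the cohomology of $\Sigma^\nu\cQ\otimes\Sigma^\lambda\cS$ as follows. Add $\varrho=(c-1,\dots,0,-1,\dots,-m)$ to $(\nu,\lambda)$. If two entries of the sum agree, the bundle is acyclic. Otherwise the only cohomology sits in the degree given by the number of inversions. It is $\Sigma^\xi V$, where $\xi+\varrho$ is the decreasing rearrangement of the sum.

We also use the flag variety $\bL=\bP(\cS)$, with projections $\pi:\bL\to\bG$ and $\rho:\bL\to\bP$, and the bundle $\bar\cS=\cS/\cO(-1)$ on $\bL$. The same rule applies to $\Sigma^\lambda\bar\cS(-a)$, with the weight $(0^c,\lambda,a)$.

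\begin{lemma}\label{bott}
In the following, $0\leqslant h\leqslant m$, and conditions on $\lambda_0$ or $\lambda_{m+1}$ are void.

(i) $H^q(\Sigma^\lambda\cS)\neq0$ if and only if $q=hc$ with $\lambda_h\geqslant c+h$ and $\lambda_{h+1}\leqslant h$.

(ii) If $H^q(\Sigma^\lambda\cS\otimes\cQ)\neq0$, then for some $h$ we have $\lambda_{h+1}\leqslant h$, and either $q=hc$, or $q=hc-1$ and $\lambda_h=c+h-1$.

(iii) If $h<m$ and $\lambda_{h+1}=h$, then for all $j\geqslant0$ multiplication gives an isomorphism
\[
H^{hc}(\Sigma^\lambda\cS)\otimes\Sym^jV^\vee\xrightarrow{\sim}H^{hc}(\Sigma^\lambda\cS\otimes\Sym^j\cS^\vee).
\]
\end{lemma}

\begin{proof}
For (i) and (ii), let $h$ be the number of $i$ with $\lambda_i\geqslant i$, and apply the rule. For (iii), resolve $\Sym^j\cS^\vee$ by the bundles $\ext^i\cQ^\vee\otimes\Sym^{j-i}V^\vee$. For $i\geqslant1$ the bundle $\ext^i\cQ^\vee\otimes\Sigma^\lambda\cS$ is acyclic, because the entry $-1$ is repeated.
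\end{proof}

\subsection{Fano schemes}

The equations $f=(f_i)$ induce a section $\sigma_f$ of $\cE=\bigoplus_i\Sym^{e_i}\cS^\vee$ with zero scheme $F$, and the same holds over any base \cite{AlK}. The expected dimension is $\delta=mc-\operatorname{rk}\cE$. By \cite[Th\'eor\`eme 2.1]{DeM}, $F$ is non-empty, and it has dimension $\delta$ for general $f$. If $\dim F=\delta$, the section $\sigma_f$ is regular. Then $\cN_{F/\bG}=\cE|_F$, and $\cO_F$ is resolved by the Koszul complex with terms
\[
\cK^p=\ext^p\cE^\vee
\]
and differential $\partial$ given by contraction with $\sigma_f$.

\begin{lemma}\label{cubics}
Let $X$ be a cubic of dimension $d\geqslant3$. Then $\dim F_1(X)=2d-4$ if and only if $X$ is normal and is not a cone over a plane curve.
\end{lemma}

\begin{proof}
If $X$ is not integral, it contains a hyperplane and $\dim F\geqslant2d-2$. Suppose that $X$ is integral but not normal. A general plane section has exactly one singular point, so $X$ is singular along a linear space of dimension $d-1$. The hyperplanes through this space cut out a one-parameter family of $(d-1)$-planes sweeping out $X$. A cone over a plane curve also has such a family. In both cases $\dim F\geqslant2d-3$.

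Conversely, let $X$ be normal and not such a cone. The singular locus has dimension at most $d-2$, and the linear space of triple points has dimension at most $d-3$. The lines through a triple point form a family of dimension $d-1$. At a double point we can write $f=x_0q+g$ with $q$ and $g$ coprime, so the lines through it form a family of dimension $d-2$. Finally, $F$ is smooth of dimension $2d-4$ at every line in the smooth locus of $X$, because a base point free system of binary quadrics generates all binary cubics.
\end{proof}

\subsection{Deformation theory}

For a projective scheme $Y$ and a local Artin $\bC$-algebra $\Lambda$, we regard $\cD_Y(\Lambda)$ as the groupoid of deformations of $Y$ over $\Lambda$. The local moduli functor is obtained by taking isomorphism classes. Let $T^0_Y=H^0(\Theta_Y)$, and let $T^1_Y$ be the space of first-order deformations. If $\dim F=\delta$, then
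\[
T^i_F=\mathbb{H}^i\bigl(\Theta_\bG|_F\to\cE|_F\bigr)\qquad(i=0,1),
\]
whether or not $F$ is reduced \cite{Ill}. The following criterion is standard. It replaces the appeal to pro-representability in \cite{Sta}.

\begin{lemma}\label{criterion}
Let $\eta:\cD_X\to\cD_F$ be a morphism of groupoids compatible with base change. If $\eta$ is bijective on $T^0$ and injective on $T^1$, it is fully faithful. If it is also surjective on $T^1$ and $X$ is unobstructed, it is an equivalence.
\end{lemma}

\begin{proof}
We use induction along small extensions $\Lambda\to\Lambda'=\Lambda/I$. The isomorphism classes of liftings of a deformation over $\Lambda'$, if there are any, form a torsor under $T^1\otimes I$. The isomorphisms between two isomorphic liftings form a torsor under $T^0\otimes I$. Both structures are functorial \cite{Rim}.

Let $\fX_1,\fX_2$ be deformations over $\Lambda$, and $\varphi:\eta\fX_1\to\eta\fX_2$ an isomorphism. Over $\Lambda'$ it comes from a unique isomorphism $\psi'$. By means of $\psi'$, the $\fX_i$ are liftings of the same object, and their difference in $T^1_X\otimes I$ maps to zero in $T^1_F\otimes I$. Hence $\psi'$ lifts. Since $T^0_X=T^0_F$, exactly one of its liftings maps to $\varphi$.

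For the second claim, let $\mathfrak F$ be a deformation of $F$ over $\Lambda$. Write its reduction as $\eta\fX'$, and lift $\fX'$ to some $\fX$. The difference of $\mathfrak F$ and $\eta\fX$ comes from $T^1_X\otimes I$, and we correct $\fX$ by it.
\end{proof}

\section{A vanishing theorem}

For $1\leqslant h\leqslant m$ consider the following two conditions, which we say are \emph{at level $h$}:
\begin{enumerate}
\item[(V1)] if $q\in\{hc-1,hc\}$ and $H^q(\cK^p\otimes\Theta_\bG)\neq0$, then $q\geqslant p+2$;
\item[(V2)] if $H^{hc}(\cK^p\otimes\cE)\neq0$, then $hc\geqslant p+1$.
\end{enumerate}

\begin{proposition}\label{vanishing}
Both conditions hold at every level, unless $X$ is a hypersurface of one of the types (\ref{eq:types}). For these types both hold at level $m$, and for $(1,5,4)$ condition (V1) holds at level $1$.
\end{proposition}

\begin{proof}
Put $g_a(h)=\frac1h\binom{a+h-1}{a}=(h+1)\cdots(h+a-1)/a!$. This function is convex, with
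\[
g_a(1)=1,\qquad g_a(2)-g_a(1)=\frac{a-1}2,\qquad g_a(3)-g_a(2)=\frac{a^2-1}6 .
\]
We have $c=\delta/m+\sum_ig_{e_i}(m)$. Define the integer
\[
\phi(h)=hc-h\sum_ig_{e_i}(h)-h(m-h)=\frac{h\delta}m+h\sum_i\bigl(g_{e_i}(m)-g_{e_i}(h)\bigr)-h(m-h).
\]
With $\epsilon=\sum(e_i-1)$, convexity gives
\begin{equation}\label{eq:phi1}
\phi(1)=c-r-k=d-2k\geqslant\frac\delta m+\frac{(m-1)(\epsilon-2)}2 .
\end{equation}
In particular $c\geqslant m+1$ for a hypersurface of degree $e\geqslant3$.

Recall that $\Theta_\bG=\cS^\vee\otimes\cQ$. Let $\Sigma^\lambda\cS$ be a summand of $\cK^p\otimes\cS^\vee$ (and put $b=1$) or of $\cK^p\otimes\cE$ (and put $b=e$) which contributes at level $h$. Then $\lambda=\mu-\nu$, where $\mu$ is the weight of a wedge of $p$ distinct monomials of $\cE^\vee$, and $\nu\geqslant0$ has size at most $b$. Lemma~\ref{bott} gives
\[
\tau:=\mu_{h+1}+\dots+\mu_m\leqslant h(m-h)+b .
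\]
Only $h\sum g_{e_i}(h)$ monomials contribute $0$ to $\tau$. Hence
\begin{equation}\label{eq:basic}
hc-p\geqslant\phi(h)-b .
\end{equation}
So (V1) holds if $\phi(h)\geqslant4$, and (V2) holds if $\phi(h)>e$. For one or two quadrics, $\phi(h)\geqslant h\phi(1)\geqslant4$ and we are done. From now on, either $r=1$ and $e\geqslant3$, or $r\geqslant2$, $\epsilon\geqslant3$ and $\delta\geqslant4$.

\smallskip
\emph{Level $m$.} Since $p\leqslant mc-\delta$, only (V1) can fail, and only with $\delta=2$, $p=\operatorname{rk}\cE$ and $\lambda_m=c+m-1$. In that case $r=1$, and $\lambda_m+1=ep/m\geqslant3(c-1)>c+m$, a contradiction.

\smallskip
\emph{Levels $2\leqslant h<m$.} Put $\delta'=\min(\delta,4)$ and $\gamma=\sum(e_i^2-1)/6-1$, so that $\gamma\geqslant\max\{1/3,(e^2-7)/6\}$. Then
\[
\phi(h)\geqslant\frac{h\delta'}m+\gamma h(m-h)\geqslant\frac{2\delta'}3+2\gamma .
\]
The second inequality follows by concavity from the cases $h=2$ and $h=m-1$. The right side exceeds $\max(3,e)$ if $\delta\geqslant4$ or $e\geqslant4$. There remain cubic hypersurfaces with $\delta=mc-\binom{m+2}3\in\{2,3\}$. For $m=3$ this is the type $(2,3,5)$, and $m=4$ is impossible. For $m\geqslant5$ we have
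\[
\phi(h)=\frac{h\delta}m+\frac{h(m-h)(m+h-3)}6>4 .
\]

\emph{Level $1$.} Exactly $r$ monomials contribute $0$ to $\tau$, and $r(m-1)$ contribute $1$. So $\tau\geqslant2p-r(m+1)$, and
\begin{equation}\label{eq:level1}
2p\leqslant r(m+1)+m-1+b .
\end{equation}
If $r\geqslant2$, then (\ref{eq:phi1}) gives $\phi(1)\geqslant3$.

Suppose that (V2) fails, so that $p\geqslant c$. Then $e\geqslant3$, by the last remark. Since $2g_{e_i}(m)\geqslant m+1$, inequality (\ref{eq:level1}) gives
\[
\delta/m\leqslant m+e/2-g_e(m).
\]
The right side decreases with $m$. It equals $3/2$ for $m=2$, and $(16-e^2)/6$ for $m=3$. For $e=3$ it equals $1/2$ at $m=4$ and is negative at $m=5$. Hence $\delta\leqslant3$, so $r=1$; and either $m=2$, or $e=3$ and $m\in\{3,4\}$. As above, the latter case is the type $(2,3,5)$. If $m=2$, then
\[
\tbinom c2\leqslant\tbinom p2\leqslant\tau\leqslant e+1\leqslant2c-2 ,
\]
which leaves $(c,e)=(3,3)$ and $(4,5)$. These are the types $(1,3,3)$ and $(1,5,4)$.

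Suppose that (V1) fails and $r\geqslant2$. Then $\phi(1)=3$, $q=c-1$, $\lambda_1=c$, and equality holds in (\ref{eq:basic}). So $p=c-2$, and the $r$ monomials contributing $0$ to $\tau$ all occur. Therefore
\[
c+m\geqslant|\mu|\geqslant2(c-2)+\textstyle\sum(e_i-2).
\]
As $c=m+r+2$, this says $\epsilon\leqslant2$, a contradiction.

Suppose that (V1) fails and $r=1$. By (\ref{eq:level1}), $p\leqslant m$, so $c\leqslant m+2$. If $c=m+1$, then (\ref{eq:phi1}) forces $e=3$. Then $\delta=m(m+1)(4-m)/6$, and the type is $(1,3,3)$ or $(2,3,5)$. If $c=m+2$, then $p=m$, $q=c-1$ and $\lambda_1=c$. So $em=|\mu|\leqslant2m+2$, and the type is $(1,3,4)$.
\end{proof}

\section{Deformations of $F$}

\subsection{The morphism $\eta$}

Since $d\geqslant3$, we have $H^2(\cO_X)=0$ and $H^1(\cO_X(j))=0$ for all $j$. So $\cO_X(1)$ extends uniquely to any deformation $\fX$ of $X$ over $\Lambda$, and $\bigoplus_jH^0(\cO_\fX(j))$ is a flat deformation of the homogeneous coordinate ring of $X$. It follows that $\fX=Z(f_\Lambda)\subset\bP_\Lambda$ for a lifting $f_\Lambda$ of $f$. It also follows that every isomorphism of such deformations comes from a unique element of $\mathrm{PGL}(V)(\Lambda)$ reducing to the identity. In particular $X$ is unobstructed, and $T^0_X$, $T^1_X$ are the kernel and cokernel of
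\begin{equation}\label{eq:TX}
\gl(V)/\bC\to H^0(\cN_{X/\bP}),\qquad a\mapsto a\cdot f .
\end{equation}
For a hypersurface, $T^0_X=0$ therefore means that the partial derivatives of $f$ have no linear syzygy.

If $\sigma_f$ is regular, then $Z(\sigma_{f_\Lambda})$ is flat over $\Lambda$. The assignment $Z(f_\Lambda)\mapsto Z(\sigma_{f_\Lambda})$ then defines $\eta$ as a morphism of groupoids. If $\dim F>\delta$ and $g$ is general, then $Z(\sigma_{f+tg})$ is not flat at $t=0$, hence not flat over some $\bC[t]/(t^N)$. From now on we assume $\dim F=\delta$.

\subsection{A resolution of the tangent complex}

Put $\cA=\cS^\vee\otimes\cS$ and $\cB=\cS^\vee\otimes V$. The inclusion $\iota:\cA\to\cB$ has cokernel $\Theta_\bG$. Let $D:\cB\to\cE$ be the map $l\otimes v\mapsto l\,\partial_vf$. The bundle $\cA=\mathcal{E}nd(\cS)$ acts on $\cE^\vee$, and $\langle D\iota(a),z\rangle=\langle\sigma_f,a\cdot z\rangle$ for $z\in\cE^\vee$. Define
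\[
\kappa:\cK^p\otimes\cA\to\cK^{p+1}\otimes\cE=\mathcal{H}om(\cE^\vee,\cK^{p+1}),\qquad\kappa(w\otimes a)(z)=(a\cdot z)\wedge w .
\]
Then $\partial\kappa+\kappa\partial=D\iota$. We obtain a complex $\cT$ with $\cK^p\otimes\cA$, $\cK^p\otimes\cB$, $\cK^p\otimes\cE$ in degrees $-p-1$, $-p$, $-p+1$, and with differential
\[
(\alpha,\beta,\gamma)\mapsto(-\partial\alpha,\ \iota\alpha+\partial\beta,\ \kappa\alpha+D\beta-\partial\gamma).
\]
(This is the usual tangent complex of a derived zero locus in a quotient stack.) Restricting the terms with $p=0$ to $F$ gives a quasi-isomorphism from $\cT$ to $\cA|_F\to\cB|_F\to\cE|_F$. Thus $T^i_F=\mathbb H^i(\cT)$ for $i=0,1$.

By Lemma~\ref{bott}(i), the first page of the hypercohomology spectral sequence of $\cT$ consists of the rows $R_h=H^{hc}(\cT^\bullet)$, $0\leqslant h\leqslant m$. We grade each row by total degree, so $R_h$ has the terms
\begin{align*}
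A_p&=H^{hc}(\cK^p\otimes\cA)&&\text{in degree }hc-p-1,\\
B_p&=H^{hc}(\cK^p\otimes\cB)&&\text{in degree }hc-p,\\
C_p&=H^{hc}(\cK^p\otimes\cE)&&\text{in degree }hc-p+1.
\end{align*}
The $C_p$ form a subcomplex. Moreover,
\begin{equation}\label{eq:iota}
\ker(\iota:A_p\to B_p)=H^{hc-1}(\cK^p\otimes\Theta_\bG),\qquad\coker(\iota:A_p\to B_p)=H^{hc}(\cK^p\otimes\Theta_\bG).
\end{equation}

\begin{lemma}\label{rows}
Assume that $H^i(R_h)=0$ for all $i\leqslant0$ and $h\geqslant1$. Then $\eta$ is bijective on $T^0$ and injective on $T^1$. The space $\coker d\eta$ contains $H^1(R_1)$, with equality if $H^1(R_h)=0$ for all $h\geqslant2$.
\end{lemma}

\begin{proof}
We compute $R_0$. Here $A_0=\bC$ and $B_0=\gl(V)$, while $A_p=B_p=0$ for $p\geqslant1$. On $\bL$, the bundle $\cN^\vee=\bigoplus\cO(-e_i)$ is a subbundle of $\pi^*\cE^\vee$, and $\sigma_f$ restricts to $f$ on it. The quotient $\pi^*\cK^p/\ext^p\cN^\vee$ is filtered by twists of bundles $\Sigma^\nu\bar\cS$ with $\nu$ a non-zero partition. These have no sections on the fibres of $\rho$. Hence
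\[
H^0(\bG,\cK^p\otimes\Sym^{e_j}\cS^\vee)=H^0(\bL,\pi^*\cK^p(e_j))=H^0(\bP,\ext^p\cN^\vee(e_j)).
\]
So the $C_p$ form the Koszul resolution of $\bigoplus_jH^0(\cO_X(e_j))=H^0(\cN_{X/\bP})$, and $R_0$ is quasi-isomorphic to (\ref{eq:TX}).

The edge maps $H^i(R_0)\to T^i_F$ send $a\in\gl(V)$ to the vector field it induces, and $g\in H^0(\cE)$ to the class of $Z(\sigma_{f+\varepsilon g})$. They are therefore the maps induced by $\eta$. The lemma follows, since the higher differentials lower $h$ and $H^2(R_0)=0$.
\end{proof}

\subsection{Proof of the theorems outside the exceptional types}

If (V1) and (V2) hold at level $h$, then (\ref{eq:iota}) shows that $H^i(R_h)=0$ for $i\leqslant1$. Outside the types (\ref{eq:types}), Proposition~\ref{vanishing} and Lemma~\ref{rows} thus show that $\eta$ is bijective on $T^0$ and $T^1$. By Lemma~\ref{criterion} it is an equivalence. This proves Theorem~\ref{B}, and Theorem~\ref{A} outside these types. Together with Lemma~\ref{cubics}, it also proves the first assertion and part (i) of the Corollary. \qed

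\section{The exceptional types}

For the types (\ref{eq:types}), the row $R_m$ has no cohomology in degrees $\leqslant1$, by Proposition~\ref{vanishing}. In each case we check the hypothesis of Lemma~\ref{rows}, so that $\eta$ is fully faithful, and we decide when $\coker d\eta=0$. By Lemma~\ref{criterion}, this completes the proof of Theorem~\ref{A}.

When working in $R_h$ we write $[\lambda]=H^{hc}(\Sigma^\lambda\cS)$, and we omit factors $\det V$. We choose a basis $s,t$ (or $s,t,u$) of a fibre of $\cS$. The fibres of $\cE^\vee$ and $\cA$ then consist of forms and of linear vector fields in these variables. The map $\kappa$ comes from a map of $\mathrm{GL}_m$-modules, so its effect on cohomology can be read off from highest weight vectors. The decompositions below follow from Pieri's rule and Lemma~\ref{bott}. For $m=2$ and $e=3$ they start from
\[
\cK^2=\Sigma^{5,1}\cS\oplus\Sigma^{3,3}\cS,\qquad\cK^3=\Sigma^{6,3}\cS,\qquad\cK^4=\Sigma^{6,6}\cS .
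\]

\subsection{Lines on cubic fourfolds}\label{fourfold}

Here $c=4$. The only non-zero term of $R_1$ in degree $\leqslant1$ is $A_2$, in degree $1$, and $A_1=0$. By (\ref{eq:iota}), the kernel of $\iota$ on $A_2$ is
\[
H^3(\Sigma^{4,1}\cS\otimes\cQ)=H^4(\Sigma^{4,1}\cS\otimes\cS)=[5,1]=\bC ,
\]
where $\Sigma^{4,1}\cS\subset\cK^2\otimes\cS^\vee$. The corresponding highest weight vector is
\[
\alpha_0=2(s^3\wedge s^2t)\otimes s\partial_s+(s^3\wedge st^2)\otimes s\partial_t .
\]
It is clear that $\kappa(\alpha_0)$ kills $s^3$, $s^2t$ and $t^3$, and
\[
\kappa(\alpha_0)(st^2)=2\,st^2\wedge s^3\wedge s^2t+2\,s^2t\wedge s^3\wedge st^2=0 .
\]
Hence $\coker d\eta=H^1(R_1)$ is one-dimensional.

The Koszul complex gives $H^1(\cO_F)=0$ and $H^2(\cO_F)=H^4(\cK^2)=[5,1]$. The Atiyah extension of $\det\cS$ is the pushout of $\cA\to\cB\to\Theta_\bG$ along the trace. So, up to sign, the cup product $T^1_F\to H^2(\cO_F)$ with the Atiyah class of $\cO_F(1)$ is induced by the trace on $\cK^\bullet\otimes\cA$. Since $\operatorname{tr}\alpha_0=2s^3\wedge s^2t\neq0$, its kernel is exactly $T^1_X$.

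Now suppose, in the last paragraph of the proof of Lemma~\ref{criterion}, that $\cO_F(1)$ extends to $\mathfrak F$. Its extension over $\Lambda'$ is unique, and lifts to both $\mathfrak F$ and $\eta\fX$. The difference of these liftings is then killed by the cup product \cite[Chapter IV]{Ill}, so it lies in $T^1_X\otimes I$. The same induction proves part (ii) of the Corollary.

\subsection{Lines on cubic threefolds}

Here $c=3$, and $R_1$ is the complex $A_2\to A_1\oplus B_2\oplus C_3\to C_2$ in degrees $0,1,2$. We have $[5,1]=V$ and
\[
A_2=[6,0]\oplus[5,1]^{\oplus2},\qquad C_3=[6,0]\oplus[5,1],\qquad A_1=[4,-1]=\Sym^2V^\vee .
\]
By Lemma~\ref{bott}(iii), $B_2=V\otimes\gl(V)$ and $C_2=V\otimes\Sym^3V^\vee$, and $D(v\otimes a)=v\otimes a\cdot f$.

The map $\iota$ is injective on $A_2$, because $H^2(\cK^2\otimes\Theta_\bG)=0$. So $H^0(R_1)=0$. Put $w=s^3\wedge s^2t$. The images under $\kappa$ of the highest weight vectors $w\otimes s\partial_t$, $w\otimes\mathrm{id}$ and $s^3\otimes s\partial_t$ are all non-zero on $t^3$. Hence $\kappa:A_2\to C_3$ is surjective, with a kernel of dimension $5$. Also, $\kappa$ maps $A_1$ isomorphically onto the summand $\Sym^2V^\vee$ of $C_2$. Therefore
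\[
\dim\coker d\eta=\dim\{\beta\in B_2:D\beta\in\Sym^2V^\vee\}-5 .
\]
View $\beta\in V\otimes V^\vee\otimes V$ as a linear map $M:V^\vee\to\operatorname{End}(V)$, with the last factor giving the argument. The condition on $\beta$ says that
\begin{equation}\label{eq:M}
M(\nabla f(x))\,x=q(x)\,x\quad\text{for some quadric }q .
\end{equation}
The maps $M(y)=\langle y,v\rangle\mathrm{id}$, $v\in V$, form a five-dimensional space of \emph{trivial} solutions, with $q=\partial_vf$. By the Euler sequence, the space of solutions modulo the trivial ones is $\ker\mu_f$. Thus $\dim\coker d\eta=\dim\ker\mu_f$. The next result completes the proof of the Corollary.

\begin{proposition}\label{isolated}
If $H^0(\Theta_X)\neq0$, then $\mu_f$ is not injective. The converse holds if $X$ has finitely many singular points.
\end{proposition}

\begin{proof}
If $a\cdot f=0$ with $a\neq0$, then $M(y)x=\langle y,ax\rangle v$ is a non-trivial solution of (\ref{eq:M}) for any $v\neq0$.

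Now assume that the singular locus is finite and that the partial derivatives of $f$ have no linear syzygy. Let $J$ be the ideal they generate, and let $M$ be a non-trivial solution. Then $q\notin J$. Indeed, otherwise we could make $q=0$ by subtracting a trivial solution, and the components of (\ref{eq:M}) would be linear syzygies.

Let $y\in V^\vee$ be general. The quadrics $\partial_vf$ with $\langle y,v\rangle=0$ define a finite complete intersection $\Gamma\subset\bP$. Modulo its ideal $I_\Gamma$ we have $\nabla f\equiv gy$, where $g$ is a fifth partial derivative. Let $Z\subset\Gamma$ be the scheme residual to $Z(J)$, defined by $(I_\Gamma:g)$. It lies on no hyperplane, as there are no linear syzygies. The quadrics $g$ and $q$ contain $Z(J)$ and are independent modulo $I_\Gamma$. By the Cayley--Bacharach theorem \cite[Theorem CB7]{EGH}, the number of independent quadrics through $Z(J)$ modulo $I_\Gamma$ equals the failure of $Z$ to impose independent conditions on linear forms. So $Z$ has length at least $7$.

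By (\ref{eq:M}), $gM(y)x\equiv qx$ modulo $I_\Gamma$. Hence $M(y)x=\ell x$ on $Z$, for some $\ell\in H^0(\cO_Z)$. Fix an eigenvalue $\ell_0$ of $M(y)$, and put $N=M(y)-\ell_0$. The module $(\ell-\ell_0)^j\cO_Z/(\ell-\ell_0)^{j+1}\cO_Z$ is cyclic. It is killed by the linear forms vanishing on $\ker N$, and by those vanishing on $\operatorname{im}N^j$. So it is a quotient of the structure sheaf of $\Gamma\cap\bP(\ker N\cap\operatorname{im}N^j)$. This is a finite scheme cut out by quadrics. It is empty or has length at most $2^{t-1}$, where $t=\dim(\ker N\cap\operatorname{im}N^j)$. The numbers $t$, taken over all $j$ and $\ell_0$, add up to $5$. If all of them were at most $3$, then $Z$ would have length at most $6$. So $M(y)$ has an eigenspace of dimension at least $4$.

The corresponding eigenvalue is unique, hence a rational function of $y$. It is integral over $\bC[y]$ and homogeneous of degree one, hence linear. After subtracting a trivial solution, all $M(y)$ have rank at most $1$, and still $q\neq0$. A linear space of such matrices has a common image or a common kernel. The first is excluded by (\ref{eq:M}). So $M(y)x=l(x)v(y)$ with $l$ and $v$ linear, and (\ref{eq:M}) gives $q=ll'$ and $v(\nabla f(x))=l'(x)x$. Then $J$ is generated by $l'V^\vee$, and $X$ is singular along a hyperplane, a contradiction.
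\end{proof}

\begin{example}
The cone over a smooth cubic surface falls under Theorem~\ref{A}(ii). The converse in Proposition~\ref{isolated} does need isolated singularities. Take
\[
f=x_1z_2z_3+x_2z_1z_3+x_3z_1z_2+z_1z_2z_3,\qquad x_1+x_2+x_3=0 .
\]
The singular locus consists of the three coordinate points of the plane $x=0$ and of the line $z=0$. The tangent cone drops rank at three points of this line. A connected group of automorphisms fixes these six points, so it is diagonal, and therefore trivial. However, $q=z_1z_2\notin J$, while modulo $J$ we have $z_iq\equiv z_1z_2z_3\equiv f\equiv0$ and $x_iq\equiv-z_i\,\partial f/\partial z_i\equiv0$. So (\ref{eq:M}) has a non-trivial solution.
\end{example}

\subsection{Lines on quintic fourfolds}

Here $c=4$, and (V1) holds at level $1$. In $R_1$ we have $C_p=0$ for $p\geqslant5$, since $\binom p2\leqslant\tau\leqslant6$, and $C_4=[14,1]=\Sym^9V$. So Lemma~\ref{rows} applies, and
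\[
\coker d\eta=\ker(\partial:C_4\to C_3).
\]

On $\bL$, the line bundle $\mathcal M=\bar\cS^{-6}(-1)$ has $\pi_*\mathcal M=0$ and $R^1\pi_*\mathcal M=\cE$. Hence $C_p=H^5(\bL,\cK^p\otimes\mathcal M)$. For $p\geqslant2$ the bundle $\cK^p\otimes\mathcal M$ is filtered by line bundles $\bar\cS^b(-a)$ with $a\geqslant2$. By Bott's theorem these have no cohomology in degrees below $5$. Consider the rank four subbundle $\cU=\Sym^3\cS(-2)\subset\Sym^5\cS$. It follows that for $p=3,4$ the inclusion $\ext^p\cU\otimes\mathcal M\subset\cK^p\otimes\mathcal M$ is injective on $H^5$.

Since $\det\cU=\bar\cS^6(-14)$, we have
\[
\ext^4\cU\otimes\mathcal M=\cO(-15),\qquad\ext^3\cU\otimes\mathcal M=\Sym^3\cS^\vee(-13).
\]
Up to a non-zero constant, $\partial$ restricts to the map between them given by the third derivatives of $f$. Now $H^5(\cO(-15))=\Sym^9V$ is all of $C_4$, and $R\rho_*\Sym^3\cS^\vee=\Sym^3V^\vee\otimes\cO_\bP$. So $\coker d\eta$ is the kernel of
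\[
H^5(\bP,\cO(-15))\to\Sym^3V^\vee\otimes H^5(\bP,\cO(-13)).
\]
By Serre duality, it is dual to the degree $9$ part of $\Sym^\bullet V^\vee/I$, where $I$ is generated by the third derivatives of $f$.

If these quadrics have a common zero, the quotient is non-zero in every degree. If not, $I$ contains a regular sequence of six quadrics, and the quotient vanishes in degrees $\geqslant7$. Thus $d\eta$ is surjective if and only if $X$ has no point of multiplicity at least $4$.

\begin{example}
Let $f=x_5g_4+g_5$, with $g_4,g_5$ general forms in $x_0,\dots,x_4$. The lines through the quadruple point form the surface $Z(g_4,g_5)$. The sections $\sigma_f$ of this shape generate $\cE$ at all other lines. So $\dim F=2$, and Theorem~\ref{A}(iii) occurs.
\end{example}

\subsection{Planes on cubic fivefolds}

Here $m=3$ and $c=4$. The highest weights of the bundles $\cK^p$ are listed in \cite{Mbo}. We need the following ones.
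\[
\begin{array}{c|l}
p&\\\hline
2&(5,1,0),\ (3,3,0)\\
3&(7,1,1),\ (6,3,0),\ (5,3,1),\ (3,3,3)\\
4&(8,3,1),\ (7,4,1),\ (6,6,0),\ (6,4,2),\ (6,3,3)\\
6&(10,4,4),\ (9,7,2),\ (9,6,3),\ (8,6,4),\ (7,7,4)\\
7&(10,7,4),\ (9,9,3),\ (9,7,5),\ (7,7,7)\\
8&(10,9,5),\ (10,7,7)
\end{array}
\]
For $p\geqslant9$ the last entry is at least $7$. Note that $X$ contains no $3$-plane, since $\dim F=2$.

\begin{lemma}\label{polar}
Assume $H^0(\Theta_X)=0$, and let $J$ be the Jacobian ideal of $f$.

(i) No non-zero linear form $l$ satisfies $l\cdot\Sym^2V^\vee\subset J$.

(ii) For a general subspace $W\subset V$ of codimension $2$, the map $v\mapsto\partial_vf|_W$ is injective.
\end{lemma}

\begin{proof}
(i) There are no linear syzygies, so $\dim J_3=49$ and $\dim(J_2\cap lV^\vee)\leqslant1$. The image $\bar J$ of $J$ modulo $l$ thus has $\dim\bar J_2\geqslant6$ and $\dim\bar J_3=49-28=21$. By Macaulay's theorem, six independent quadrics in six variables generate at least $21$ cubics, and seven generate at least $26$. By Gotzmann's persistence theorem, $\bar J$ then has the Hilbert polynomial of a hyperplane; see \cite[\S\S4.2--4.3]{BrH} for both theorems. So $X$ contains a $4$-plane, which is impossible.

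(ii) The subspaces $W$ depend on $10$ parameters. A non-zero quadric contains at most a one-dimensional family of them if its rank is at least $3$, and a five-dimensional family otherwise. If (ii) fails, the seven-dimensional space $J_2$ therefore contains a cone of dimension at least $6$ consisting of products $l_1l_2$. Its tangent space at a general point lies in $l_1V^\vee+l_2V^\vee$. So six independent partial derivatives vanish on a $4$-plane, and $X$ is singular along the intersection of this $4$-plane with a quadric. The secant lines of the singular locus lie on $X$. Hence $X$ contains a $3$-plane, a contradiction.
\end{proof}

\emph{The row $R_1$.} By the estimate (\ref{eq:level1}), this row begins with $A_3$ in degree $0$ and $A_2\oplus B_3\oplus C_4$ in degree $1$. We find
\[
A_3\simeq C_4\simeq[8,1,0]\oplus[7,1,1]^{\oplus2},\qquad A_2=[6,1,-1]\oplus[6,0,0]\oplus[5,1,0]^{\oplus3}.
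\]
Put $U=[7,1,1]=\Sym^2V$, and note that $[5,1,0]=V^\vee$. By Lemma~\ref{bott}(iii), $B_3=U\otimes\gl(V)$, and $D$ is the map $\xi\otimes a\mapsto\xi\otimes a\cdot f$ into the summand
\[
H^4(\Sigma^{7,1,1}\cS\otimes\cE)=U\otimes\Sym^3V^\vee=[7,1,-2]\oplus[6,1,-1]\oplus[5,1,0]
\]
of $C_3$. We need three facts about $\kappa$.

\smallskip
(a) \emph{The map $\kappa:A_3\to C_4$ is bijective.} Let $w=s^3\wedge s^2t\wedge s^2u$. The vector $w\otimes s\partial_u$ has weight $(8,1,0)$, and its image is non-zero on $u^3$. The highest weight vectors of weight $(7,1,1)$ are spanned by $w\otimes\mathrm{id}$ and
\[
w\otimes(7s\partial_s+t\partial_t+u\partial_u)+(t\partial_sw)\otimes s\partial_t+(u\partial_sw)\otimes s\partial_u .
\]
On $t^3$, their images take the values $3t^3\wedge w$ and $3t^3\wedge w+6\,st^2\wedge s^3\wedge s^2t\wedge stu$. These are linearly independent.

\smallskip
(b) \emph{The intersection $\kappa(A_2)\cap(U\otimes\Sym^3V^\vee)$ lies in the summand $[5,1,0]$.} Indeed, $[7,1,-2]$ does not occur in $A_2$. The summand $[6,1,-1]$ occurs once, with highest weight vector $(s^3\wedge s^2t)\otimes s\partial_u$. Its image takes the value $st^2\wedge s^3\wedge s^2t$ on $t^2u$. This has weight $(6,3,0)$, so it does not lie in $\Sigma^{7,1,1}\cS$.

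\smallskip
(c) \emph{The map $(\iota,\kappa)$ is injective on $A_2$.} As in \S\ref{fourfold}, the kernel of $\iota$ is $H^4(\Sigma^{4,1,0}\cS\otimes\cS)=[5,1,0]$. Its highest weight vector has the form
\[
w_s\otimes s\partial_s+w_t\otimes s\partial_t+w_u\otimes s\partial_u,\qquad w_s=s\partial_uw_u,\quad w_t=t\partial_uw_u .
\]
So $w_u\neq0$. As $w_u$ has weight $(4,1,1)$, the image under $\kappa$ takes the value $3su^2\wedge w_u\neq0$ on $u^3$.

\smallskip
By (a), $H^0(R_1)=0$, and each class in $H^1(R_1)$ has a unique representative $(\alpha,\beta,0)$. Suppose that $0\neq a\in\gl(V)$ satisfies $a\cdot f=0$. Take $\xi\neq0$ in the kernel of $\partial:U\to H^4(\cK^2)=V^\vee$, which is non-zero for dimension reasons. Then $(0,\xi\otimes a,0)$ is a non-zero class.

Suppose instead that $H^0(\Theta_X)=0$, and let $(\alpha,\beta,0)$ be a cycle. By (b), the element $D\beta$ of $U\otimes\Sym^3V^\vee=\operatorname{Hom}(\Sym^2V^\vee,\Sym^3V^\vee)$ is multiplication by a linear form. Its image lies in $J$, so $D\beta=0$ by Lemma~\ref{polar}(i). Hence $\beta=0$, and then $\alpha=0$ by (c). We conclude that $H^1(R_1)=0$ if and only if $H^0(\Theta_X)=0$.

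\medskip
\emph{The row $R_2$.} This row begins with $A_7$ in degree $0$ and $A_6\oplus B_7\oplus C_8$ in degree $1$, where
\[
A_7\simeq C_8\simeq[10,9,2],\qquad B_7=[9,9,2]\otimes V=\Sigma^{3,3}V\otimes V .
\]
Let $w$ be the wedge of the seven monomials of degree at most $1$ in $u$. Then $\kappa(w\otimes s\partial_u)(u^3)=3su^2\wedge w\neq0$, so $\kappa:A_7\to C_8$ is bijective. Thus $H^0(R_2)=0$, and Lemma~\ref{rows} applies. Each class in $H^1(R_2)$ is represented by a cycle $(\alpha,\beta,0)$.

Assume $H^0(\Theta_X)=0$, and write $\beta=\sum\xi_i\otimes v_i$. The summand $[9,9,0]$ of $C_7$, with highest weight vector $w\otimes\partial_u^3$, does not occur in $A_6$. So the component of $D\beta$ in this summand vanishes. By Lemma~\ref{bott}(iii), this component is the projection of $\sum\xi_i\otimes\partial_{v_i}f$ to the Cartan summand of $\Sigma^{3,3}V\otimes\Sym^2V^\vee$. Its vanishing means that
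\[
\sum_i\bigl\langle\xi_i,(l_1\wedge l_2)^3\bigr\rangle\,\partial_{v_i}f(z)=0\qquad\text{whenever }l_1(z)=l_2(z)=0 .
\]
By Lemma~\ref{polar}(ii), $\sum\langle\xi_i,(l_1\wedge l_2)^3\rangle v_i=0$ for general linear forms $l_1,l_2$. Hence $\beta=0$, and $\iota\alpha=0$. The table shows that $\cK^6\otimes\cS^\vee$ has no summand with $\lambda_2=5$ and $\lambda_3\leqslant2$. So $H^7(\cK^6\otimes\Theta_\bG)=0$, and $\alpha=0$ by (\ref{eq:iota}). Thus $H^1(R_2)=0$.

By Lemma~\ref{rows}, $d\eta$ is surjective if and only if $H^0(\Theta_X)=0$. This finishes the proof of Theorem~\ref{A}. \qed

\begin{example}
Let $f=x_0x_1^2+g(x_2,\dots,x_6)$, where $Y=Z(g)$ is a smooth cubic threefold. Then $X$ carries a $\bC^*$-action. A plane on $X$ that meets the line $x_2=\dots=x_6=0$ is a cone over a line on $Y$, with one of two vertices. Any other plane projects onto a plane tangent to $Y$ along a line, and its projection determines it up to $\bC^*$. These tangent planes form a curve \cite{ClG}. So $\dim F=2$, and Theorem~\ref{A}(iv) occurs.
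\end{example}

\subsection{Further questions}

In codimension $r\geqslant2$ our results are not complete. The bound $d\geqslant2k+4$ for two quadrics cannot be lowered. Indeed, for smooth $X$ with $d=2k+3$, the variety $F$ is a moduli space of rank two bundles on a hyperelliptic curve of genus $k+2$ \cite{DeR}, and it deforms with the curve in non-hyperelliptic directions. We have not treated complete intersections with $r\geqslant2$ and $\delta\in\{2,3\}$. Lemma~\ref{rows} holds for them as well, but the rows $R_h$ remain to be computed. It would be interesting to know whether this produces further smooth exceptions.

\end{document}
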